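\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Corona factorization without $\omega$-comparison]{The corona factorization property does not imply $\omega$-comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simple, unital AH-algebra with a unique trace whose Cuntz semigroup has property (QQ), hence the corona factorization property, but fails $\omega$-comparison. The algebra is built over a weakly infinite-dimensional compactum that is not a $C$-space. We also show that cancellation of small elements at infinity can fail for a simple, stably finite C*-algebra, and that two $\Cu$-semigroups introduced by Bosa and Petzka do not come from C*-algebras. Together, these results answer all the questions that close their paper.
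\end{abstract}

\maketitle

\section*{Introduction}

Simple, nuclear C*-algebras that lie outside the scope of classification may still retain some comparison of positive elements. Two of the weakest conditions of this kind are the corona factorization property (CFP) and $\omega$-comparison, and both are tied to stability. For a separable, simple C*-algebra $A$, the CFP says that a hereditary subalgebra of $A\otimes\K$ is stable once some matrix algebra over it is stable \cite{Ng}. The $\omega$-comparison property says that such a subalgebra is stable once it has neither a unit nor a bounded quasitrace \cite{BRTTW,BP}. Ortega, Perera and R\o rdam described both conditions in terms of the Cuntz semigroup $\Cu(A)$ and proved that $\omega$-comparison implies the CFP \cite{OPR}.

Bosa and Petzka refined this implication in \cite[Theorem 5.10]{BP}. For a simple C*-algebra, they showed that $\omega$-comparison is equivalent to their $\beta$-comparison, that it implies property (QQ), and that (QQ) amounts to the CFP together with cancellation of small elements at infinity. They also gave two abstract $\Cu$-semigroups with the CFP and without $\omega$-comparison. In \cite[Question 5.11]{BP} they asked whether these two semigroups come from C*-algebras, whether cancellation of small elements at infinity is automatic in the simple, stably finite case, whether (QQ) implies $\omega$-comparison, and whether the CFP implies $\omega$-comparison for C*-algebras.

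To our knowledge these questions have remained open. The second one was taken up again by Bosa \cite{Bosa}, who showed that it asks whether properly infinite elements generate stable hereditary subalgebras. As for the last one, the usual source of examples does not separate the two properties: among Villadsen's algebras of the second type \cite{Vil}, those of finite stable rank have $\omega$-comparison, while the one of infinite stable rank already fails the CFP, as Christensen proved in \cite{Chr}.

We answer all four questions in the negative. Our main result, Theorem \ref{Main}, is that {\it there is a simple, unital AH-algebra with a unique tracial state that has property {\rm (QQ)}, and therefore the CFP, but does not have $\omega$-comparison.} Thus the one-way implication in the theorem of Bosa and Petzka is strict, even for nuclear C*-algebras. The other two questions are settled in Theorem \ref{NoCancellation} and Corollary \ref{NotRealized}. We do not decide whether the CFP alone implies (QQ), nor whether it excludes the coexistence of finite and infinite projections in a simple C*-algebra.

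The main work is topological. We construct a compact metrizable space with a covering property strong enough to enforce the CFP, on which a prescribed infinite family of vector bundles nevertheless admits no nowhere vanishing section. Countably many requirements have to be met. We impose them on disjoint level sets, a device familiar from constructions of infinite-dimensional compacta such as \cite{RSW}. This allows infinitely many requirements to share the same parameters, and the obstruction to sections is then detected by a Borsuk--Ulam argument for products of spheres, in the spirit of \cite{FH}. The resulting space is weakly infinite-dimensional and is not a $C$-space in the sense of \cite{AG}; see \cite{Fed} for a survey of these notions. A compactum with these two properties was announced by P.~Borst in a preprint, \emph{A weakly infinite-dimensional compactum not having property C}. We have not seen that preprint and do not use it, and we need more from our space than these two properties. The passage to simple C*-algebras uses point evaluations twisted by line bundles, as in the work of Villadsen \cite{Vil} and R\o rdam \cite{Ror}.

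The paper is organized as follows. Section \ref{SecPrelim} collects the facts on Cuntz semigroups that we use. In Section \ref{SecSpace} we construct the compactum, and in Section \ref{SecComm} we turn its covering property into comparison properties of $\Cu(C(X))$. Section \ref{SecSimple} contains the results on simple C*-algebras.

\section{Notation and Preliminaries}\label{SecPrelim}

\subsection{Cuntz semigroups}
We follow the notation of \cite{BP}. The class of $a\in(A\otimes\K)_+$ in $\Cu(A)$ is written $\cl{a}$, compact containment is written $\ll$, and $x<_sy$ means that $(k+1)x\leq ky$ for some $k\in\N=\{1,2,\ldots\}$. Classes of projections are \textbf{compact}, that is, they satisfy $x\ll x$. If $A$ is unital, then $\infty:=\sup_n n\cl{1_A}$ is the largest element of $\Cu(A)$, and $x\ll\infty$ holds exactly when $x\leq n\cl{1_A}$ for some $n$.

Besides the axioms (O1)--(O4) of \cite{CEI}, every Cuntz semigroup satisfies the following form of almost algebraic order \cite[Proposition 4.6]{APT}.
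\begin{itemize}
\item[(O5)] If $x+y\leq z$, $x'\ll x$ and $y'\ll y$, then there is $c$ such that $x'+c\leq z\leq x+c$ and $y'\leq c$.
\end{itemize}
When $x$ is compact we may take $x'=x$ and obtain $x+c=z$.

Let $A$ be the limit of an inductive sequence $(A_n,\varphi_n)$. Write $\Phi_n=\Cu(\varphi_n)$, and let $\Phi_{n,p}\colon\Cu(A_p)\to\Cu(A_n)$ and $\iota_n\colon\Cu(A_n)\to\Cu(A)$ be the induced maps. Continuity of the functor $\Cu$ \cite[Theorem 2]{CEI} gives:
\begin{itemize}
\item[(L1)] Every $y\in\Cu(A)$ has the form $y=\sup_n\iota_n(y_n)$ with $\Phi_n(y_n)\leq y_{n+1}$ for all $n$.
\item[(L2)] If $y$ is written in this way, and $x\in\Cu(A_p)$ is compact with $\iota_p(x)\leq y$, then $\Phi_{n,p}(x)\leq y_n$ for all large $n$.
\end{itemize}

\subsection{Comparison properties}
Let $A$ be a simple C*-algebra, so that $\infty$ is the only nonzero properly infinite element of $\Cu(A)$. In this case the properties under study take the following form. The semigroup $\Cu(A)$ has
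\begin{itemize}
\item \textbf{$\omega$-comparison}, if $x'\ll x<_sy_j$ for all $j\in\N$ implies $x'\leq y_1+\dots+y_n$ for some $n$;
\item the \textbf{CFP}, if $x'\ll x\leq my_j$ for a fixed $m$ and all $j\in\N$ implies $x'\leq y_1+\dots+y_n$ for some $n$;
\item property \textbf{(QQ)}, if $my=\infty$ for some $m\in\N$ implies $y=\infty$;
\item \textbf{cancellation of small elements at infinity}, if $x+y=\infty$ with $x\ll\infty$ and $y\neq0$ implies $y=\infty$.
\end{itemize}
By \cite[Theorem 5.11]{OPR}, a $\sigma$-unital C*-algebra has the corona factorization property if and only if its Cuntz semigroup has the CFP.

\subsection{The Cuntz semigroup of $C(X)$}
Let $X$ be a \textbf{compactum}, that is, a compact metrizable space. We always write $u=\cl{1}\in\Cu(C(X))$. For $a\in C(X,\K)_+$ and $\zeta\in X$, let $\rk_\zeta\cl{a}$ be the rank of $a(\zeta)$. The map $\rk_\zeta$ is additive and preserves the order.

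By a \textbf{section} of $a$ we mean a function $a\xi$, where $\xi\colon X\to\ell^2$ is continuous. We have $u\leq m\cl{a}$ if and only if $\sum_{l=1}^m\xi_l^*a\xi_l$ is invertible for suitable $\xi_1,\dots,\xi_m$. In other words,
\begin{equation}\label{Sections}
u\leq m\cl{a}\iff a\text{ has $m$ sections without a common zero.}
\end{equation}
Complex vector bundles over $X$ define compact elements of $\Cu(C(X))$, and for them the word section has its usual meaning. Recall that over a finite CW-complex a bundle $E$ embeds into a bundle $F$ whenever $\rk F-\rk E$ is at least half the dimension of the complex \cite[Chapter 9]{Hus}. Hence, for bundles of constant rank that are pulled back along one map from $X$ to a finite CW-complex,
\begin{equation}\label{Ranks}
\rk E<\rk F\implies\cl{E}<_s\cl{F}.
\end{equation}

\section{A weakly infinite-dimensional compactum}\label{SecSpace}

In this section we introduce a covering property and construct the space on which our main example rests. A \textbf{disjoint refinement} of an open cover $\mathcal U$ will mean a finite family of pairwise disjoint open sets, each contained in a member of $\mathcal U$. It is not required to cover the space. A compactum is a \textbf{$C$-space} if every sequence of finite open covers has disjoint refinements whose union is a cover.

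\begin{definition}
A compactum $X$ has the bounded cover property {\rm (BC)} if, for every finite open cover $\mathcal U_0$ of $X$ and every $m\in\N$, there is $N\in\N$ such that the following holds. Whenever $\mathcal U_1,\dots,\mathcal U_N$ are open covers with at most $m$ members each, there are disjoint refinements $\mathcal V_i$ of $\mathcal U_i$, for $0\leq i\leq N$, whose union covers $X$.
\end{definition}

\begin{theorem}\label{Space}
Let $(d_n)_n$ be any sequence in $\N$. There are a compactum $X$ with {\rm (BC)} and complex line bundles $L_1,L_2,\ldots$ over $X$, each pulled back from a real projective space, such that for every $K\in\N$ every section of
$$L_1^{\oplus d_1}\oplus\dots\oplus L_K^{\oplus d_K}$$
has a zero.
\end{theorem}

The proof consists of the construction below together with Propositions \ref{HasBC} and \ref{NoSection}. Fix $(d_n)_n$ and put
$$r_n=2^{n+1}d_n,\qquad \nu_h=1+2^h(d_1+\dots+d_h),\qquad P=\prod_{n=1}^\infty\R P^{r_n}.$$
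Let $\ell_n$ be the tautological real line bundle of the $n$th factor of $P$, and let $L_n=\ell_n\otimes\C$. We use the same symbols for pullbacks of these bundles.

Let $S_h$ be the unit sphere of $\R^{\nu_h}$ in the maximum norm, so that $S_h/\{\pm1\}\cong\R P^{\nu_h-1}$. For a set $B=\{h_1<\dots<h_m\}\subseteq\N$, put $N_B=\nu_{h_1}\cdots\nu_{h_m}$, and identify $\{1,\dots,N_B\}$ with the set of tuples $i=(i_1,\dots,i_m)$ such that $1\leq i_s\leq\nu_{h_s}$. Define
$$\lambda_B\colon\prod_{h\in B}S_h\to[-1,1]^{N_B},\qquad \lambda_B(\theta)(i)=\sum_{s=1}^m2^{-s}\theta_{h_s}(i_s).$$
The group $\{\pm1\}^B$ acts on the domain by changing the signs of the vectors $\theta_h$.

\begin{lemma}\label{Signs}
Let $|B|=m$, let $\theta\in\prod_{h\in B}S_h$, and let $g_{i,l}$ be real numbers, where $i\leq N_B$ and $l\leq m$. Then there is $\varepsilon\in\{\pm1\}^B$ such that
$$\max_i\min_l|g_{i,l}-\lambda_B(\varepsilon\theta)(i)|\geq2^{-m}.$$
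\end{lemma}

\begin{proof}
Choose $i$ with $|\theta_{h_s}(i_s)|=1$ for all $s$. As $\varepsilon$ varies, $\lambda_B(\varepsilon\theta)(i)$ runs through the $2^m$ odd multiples of $2^{-m}$ in $(-1,1)$. Each of the $m$ numbers $g_{i,l}$ is at distance less than $2^{-m}$ from at most one of them, and $2^m>m$.
\end{proof}

We now construct $X$. Let $Q=[-1,1]^\N$, and regard $[-1,1]^N$ as a subset of $Q$ by appending zeros. Put
$$\Omega=P\times Q\times Q\times\cdots,$$
and write its points as $\zeta=(p,v_1,v_2,\ldots)$. A function on $\Omega$ has \textbf{level less than $j$} if it depends only on $p,v_1,\dots,v_{j-1}$. By the Stone--Weierstrass theorem, there is a countable dense set $\mathcal F\subseteq C(\Omega,\R)$ of functions of finite level. Choose pairwise disjoint sets $B(f,m)\subseteq\N$ with $|B(f,m)|=m$, indexed by $(f,m)\in\mathcal F\times\N$, and write $N(f,m)=N_{B(f,m)}$.

A \textbf{task} is a triple $(f,m,g)$, where $f\in\mathcal F$, $m\in\N$, and $g=(g_{i,l})$ is a family in $\mathcal F$ indexed by $i\leq N(f,m)$ and $l\leq m$. There are countably many tasks. We may therefore list them as $(f_j,m_j,g^j)$, with $j$ running through a subset $J\subseteq\N$, in such a way that all functions in the $j$th task have level less than $j$. Put $B_j=B(f_j,m_j)$. Note that either $B_j\cap B_{j'}=\emptyset$, or else $B_j=B_{j'}$ and $f_j=f_{j'}$.

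Finally, choose continuous functions $\psi_j\colon\R\to[0,1]$, $j\in J$, with pairwise disjoint supports, such that $\psi_j=1$ on a nonempty open interval $W_j\subseteq(0,1)$. Let $X_j$ be the set of all $\zeta\in\Omega$ such that
$$f_j(\zeta)\notin W_j\qquad\text{or}\qquad\max_i\min_l|g^j_{i,l}(\zeta)-v_j(i)|\geq2^{-m_j}.$$
This set is closed, and membership in it depends only on $p,v_1,\dots,v_j$. We define
$$X=\bigcap_{j\in J}X_j.$$
Taking $c\in W_j$ and $\rho_i(\zeta)=v_j(i)$, we see that $X$ has the following property.
\begin{itemize}
\item[$(*)$] For every task $(f,m,g)$ there are $c\in(0,1)$ and continuous functions $\rho_i\colon X\to[-1,1]$, $i\leq N(f,m)$, such that each $\zeta\in X$ with $f(\zeta)=c$ admits an index $i$ with $g_{i,l}(\zeta)\neq\rho_i(\zeta)$ for all $l\leq m$.
\end{itemize}

\begin{proposition}\label{HasBC}
The space $X$ has {\rm (BC)}.
\end{proposition}

\begin{proof}
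Let $U_1,\dots,U_m$ be an open cover of $X$. Shrinking it to a closed cover, and using Urysohn's lemma and the density of $\mathcal F$, we find $g_1,\dots,g_m\in\mathcal F$ with $g_l<-1$ on $X\setminus U_l$ and $\max_lg_l>1$ on $X$. Call such functions adapted to the cover. For any continuous thresholds $\sigma_1,\dots,\sigma_m\colon X\to[-1,1]$, the sets
$$V_l=\{\zeta\in X\mid g_l(\zeta)>\sigma_l(\zeta),\text{ and }g_k(\zeta)<\sigma_k(\zeta)\text{ for all }k<l\}$$
form a disjoint refinement of the cover. Their union contains every point at which $g_l\neq\sigma_l$ for all $l$.

Now let $\mathcal U_0$ and $m$ be given. Choose $f^1,\dots,f^M\in\mathcal F$ adapted to $\mathcal U_0$, and put $N=\sum_{k=1}^MN(f^k,m)$. Let $\mathcal U_1,\dots,\mathcal U_N$ be open covers with $m$ members each, repetitions being allowed. Divide them into $M$ groups, the $k$th of size $N(f^k,m)$. Functions adapted to the covers in the $k$th group define a task $(f^k,m,g)$. From $(*)$ we get a number $c_k$, and a function $\rho_i$ for each cover $\mathcal U_i$ in that group.

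Define $\mathcal V_0$ by the constant thresholds $c_1,\dots,c_M$, and define $\mathcal V_i$ by taking all its thresholds equal to $\rho_i$. A point not covered by $\mathcal V_0$ satisfies $f^k=c_k$ for some $k$. By $(*)$, it is covered by some $\mathcal V_i$ from the $k$th group.
\end{proof}

It remains to see that $X$ is large enough. Let $J_0\subseteq J$ be finite, and let $K$ be such that $B_j\subseteq\{1,\dots,K\}$ for all $j\in J_0$. Put $\Theta=S_1\times\dots\times S_K$ and $G=\{\pm1\}^K$. Define a continuous map
$$\Psi\colon P\times\Theta\to\Omega,\qquad\Psi(p,\theta)=(p,v_1,v_2,\ldots),$$
recursively, by $v_j=0$ for $j\notin J_0$ and
\begin{equation}\label{Recursion}
v_j=\psi_j\big(f_j(p,v_1,\dots,v_{j-1})\big)\,\lambda_{B_j}\big((\theta_h)_{h\in B_j}\big)\qquad\text{for }j\in J_0.
\end{equation}
The next lemma is the key step. Arbitrarily many tasks may share the same spheres, but at any given point at most one of them makes use of these spheres.

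\begin{lemma}\label{Orbit}
For every $(p,\theta)\in P\times\Theta$ there is $\varepsilon\in G$ such that $\Psi(p,\varepsilon\theta)\in\bigcap_{j\in J_0}X_j$.
\end{lemma}

\begin{proof}
We go through $J_0$ in increasing order. Let $j\in J_0$, and suppose that $\theta'\in G\theta$ is such that $\zeta=\Psi(p,\theta')$ lies in $X_k$ for all $k\in J_0$ with $k<j$. We show that $\theta'$ can be modified so that this also holds for $k=j$. If $f_j(\zeta)\notin W_j$, then $\zeta\in X_j$ already. Assume therefore that $f_j(\zeta)\in W_j$.

We claim that changing the signs of any of the vectors $\theta'_h$, $h\in B_j$, leaves $v_1,\dots,v_{j-1}$ unchanged. Let $k<j$ belong to $J_0$, and assume inductively that $v_1,\dots,v_{k-1}$ are unchanged. Then so is the scalar factor $\psi_k(f_k(\zeta))$ in the formula \eqref{Recursion} for $v_k$. If $B_k\cap B_j=\emptyset$, the second factor is unchanged too. Otherwise $f_k=f_j$, and the scalar factor is zero, because $\psi_k$ vanishes on $W_j$. This proves the claim.

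Consequently, these sign changes affect neither membership in $X_k$ for $k<j$, nor the values of $f_j$ and $g^j_{i,l}$. The scalar factor in the formula for $v_j$ stays equal to $1$. By Lemma \ref{Signs}, one of the sign changes puts the point in $X_j$.
\end{proof}

\begin{proposition}\label{NoSection}
For every $K$, every section of $T_K=\bigoplus_{n\leq K}L_n^{\oplus d_n}$ over $X$ has a zero. In particular, $X$ is nonempty.
\end{proposition}

\begin{proof}
Suppose that $s$ is a section without zeros on $X$, and extend it to a section over $\Omega$. The zero set of the extension is compact and misses $X$, so it misses $\bigcap_{j\in J_0}X_j$ for some finite $J_0\subseteq J$. After increasing $K$ and adding zero components to $s$, we may assume that $B_j\subseteq\{1,\dots,K\}$ for all $j\in J_0$. Let $\Theta$, $G$ and $\Psi$ be as above. From now on we regard $T_K$ as the real bundle $\bigoplus_{n\leq K}\ell_n^{\oplus2d_n}$.

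For $H\subseteq\{1,\dots,K\}$, let $\chi_H(\varepsilon)=\prod_{h\in H}\varepsilon_h$, and let $\gamma_H$ be the real line bundle over $\Theta/G=\prod_{h\leq K}\R P^{\nu_h-1}$ associated with this character of $G$. As $\Psi$ preserves the coordinate $p$, we can define
$$s_H(p,\theta)=\sum_{\varepsilon\in G}\chi_H(\varepsilon)\,s(\Psi(p,\varepsilon\theta))\in(T_K)_p.$$
Then $s_H(p,\varepsilon\theta)=\chi_H(\varepsilon)s_H(p,\theta)$, so $s_H$ is a section of $T_K\otimes\gamma_H$ over $P\times\Theta/G$. If all the $s_H$ vanished at $(p,\theta)$, Fourier inversion on $G$ would give $s(\Psi(p,\varepsilon\theta))=0$ for every $\varepsilon$, contrary to Lemma \ref{Orbit}. Hence $\bigoplus_HT_K\otimes\gamma_H$ has a nowhere vanishing section.

Fix the coordinates of $p$ beyond the $K$th, and restrict to the manifold $\prod_{n\leq K}\R P^{r_n}\times\Theta/G$. Its cohomology ring modulo $2$ is
$$\mathbb F_2[t_1,\dots,t_K,\alpha_1,\dots,\alpha_K]\big/\big(t_n^{r_n+1},\ \alpha_h^{\nu_h}\mid n,h\leq K\big),$$
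with $w_1(\ell_n)=t_n$ and $w_1(\gamma_H)=\sum_{h\in H}\alpha_h$. The top Stiefel--Whitney class of our bundle must vanish (see \cite{MS}), and it is represented by the polynomial
$$\prod_{n=1}^K\ \prod_{H\subseteq\{1,\dots,K\}}\Big(t_n+\sum_{h\in H}\alpha_h\Big)^{2d_n}.$$
Use the lexicographic monomial order with $\alpha_1<t_1<\alpha_2<t_2<\dots<\alpha_K<t_K$. The leading term of $t_n+\sum_{h\in H}\alpha_h$ is $t_n$ for the $2^n$ sets $H\subseteq\{1,\dots,n\}$. For each $h>n$, it is $\alpha_h$ for the $2^{h-1}$ sets with $\max H=h$. The leading monomial of the product is therefore
$$\prod_{n=1}^Kt_n^{2^{n+1}d_n}\ \prod_{h=1}^K\alpha_h^{2^h(d_1+\dots+d_{h-1})}.$$
Here the exponent of $t_n$ equals $r_n$, and that of $\alpha_h$ is less than $\nu_h$. Since the ideal of relations is generated by monomials, the class is nonzero, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{Space}. We record its consequence in dimension theory. Recall that a compactum is \textbf{weakly infinite-dimensional} if every sequence of pairs of disjoint closed sets admits partitions between them with empty intersection.

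\begin{corollary}
The compactum $X$ is weakly infinite-dimensional and is not a $C$-space.
\end{corollary}

\begin{proof}
Let $(F_i,F_i')$, $i\geq0$, be pairs of disjoint closed sets. Choose $f\in\mathcal F$ with $f<-1$ on $F_0$ and $f>1$ on $F_0'$, and choose $g_{i,1}\in\mathcal F$ in the same way for $(F_i,F_i')$, where $1\leq i\leq N(f,1)$. With $c$ and $\rho_i$ as in $(*)$, the sets $\{f=c\}$ and $\{g_{i,1}=\rho_i\}$ are partitions between the respective pairs, and their intersection is empty.

Let $\mathcal U_n$ be a finite open cover by sets on which $L_n$ is trivial. For every disjoint refinement $\mathcal V_n$ of $\mathcal U_n$, the bundle $L_n$ has a section that is nonzero on $\bigcup\mathcal V_n$. If the $\mathcal V_n$ together covered $X$, then finitely many of them would do so, contradicting Proposition \ref{NoSection}.
\end{proof}

\section{Comparison properties of $\Cu(C(X))$}\label{SecComm}

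The aim of this section is to show that (BC) controls the largest element of $\Cu(C(X))$. We begin by translating (BC) into the Cuntz semigroup. It is important that the number $N$ below does not depend on the elements $z_i$.

\begin{lemma}\label{Uniform}
Let $X$ have {\rm (BC)}, let $m\in\N$, and let $x\in\Cu(C(X))$ satisfy $u\leq Mx$ for some $M\in\N$. Then there is $N\in\N$ such that $u\leq x+z_1+\dots+z_N$ whenever $u\leq mz_i$ for $i=1,\dots,N$.
\end{lemma}

\begin{proof}
Write $x=\cl{a_0}$. By \eqref{Sections}, $a_0$ has $M$ sections without a common zero. The sets on which they are nonzero form an open cover $\mathcal U_0$. Let $N$ be given by (BC) for $\mathcal U_0$ and $m$. If $z_i=\cl{a_i}$ satisfies $u\leq mz_i$, we obtain in the same way a cover $\mathcal U_i$ with at most $m$ members. Choose disjoint refinements $\mathcal V_0,\dots,\mathcal V_N$ whose union covers $X$.

For each $V\in\mathcal V_i$, multiply a section of $a_i$ that has no zero in $V$ by a continuous function that is nonzero exactly on $V$. Summing over $V$ gives a section of $a_i$ without zeros in $\bigcup\mathcal V_i$. Thus $a_0\oplus\dots\oplus a_N$ has a nowhere vanishing section.
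\end{proof}

The next lemma holds for every compactum, and supplies elements to which Lemma \ref{Uniform} applies.

\begin{lemma}\label{Kernels}
Let $z\in\Cu(C(X))$ and $k,N\in\N$ satisfy $N(k+1)u\leq z+ku$. Then there are $z_1,\dots,z_N$ with $z_1+\dots+z_N\leq z$ and $u\leq(k+1)z_i$ for all $i$.
\end{lemma}

\begin{proof}
Put $n=N(k+1)$ and write $z=\cl{a}$. Since $1_n\precsim a\oplus1_k$, there are continuous maps $r\colon X\to B(\C^n,\ell^2)$ and $v\colon X\to M_{k,n}(\C)$ with $r^*ar+v^*v=1_n$. Hence $1_n-v^*v\precsim a$. Write $v=(v_1,\dots,v_N)$ with blocks of size $k\times(k+1)$, and set
$$b_i=1_{k+1}-Nv_i^*v_i,\qquad b=b_1\oplus\dots\oplus b_N.$$
The Cauchy--Schwarz inequality gives $b\leq1_n-v^*v$. Therefore
$$b_+\sim b_+bb_+\leq b_+(1_n-v^*v)b_+\precsim a.$$
So the elements $z_i=\cl{(b_i)_+}$ have sum at most $z$. Each matrix $v_i(\zeta)$ has a nonzero kernel, so $(b_i)_+$ vanishes nowhere. Its $k+1$ columns are then sections without a common zero.
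\end{proof}

\begin{proposition}\label{CommQQ}
Let $X$ have {\rm (BC)}, and let $y\in\Cu(C(X))$.
\begin{enumerate}[\rm(i)]
\item If $y+ku=\infty$ for some $k\in\N$, then $y=\infty$.
\item If $my=\infty$ for some $m\in\N$, then $y=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first observe that, whenever $u\leq My$, there are $x,y'\in\Cu(C(X))$ and $l\in\N$ such that
\begin{equation}\label{Peel}
u\leq Mx\qquad\text{and}\qquad x+y'\leq y\leq y'+lu.
\end{equation}
Indeed, as $u$ is compact, there are $x\ll x'\ll y$ with $u\leq Mx$. We have $x'\leq lu$ for some $l$, and (O5) provides $y'$ with $x+y'\leq y\leq x'+y'$.

(i) Lemma \ref{Kernels} with $N=1$ shows that $u\leq(k+1)y$. Choose $x$, $y'$ and $l$ as in \eqref{Peel}, so that $y'+(k+l)u=\infty$. Let $N$ be given by Lemma \ref{Uniform} for $x$ and $m=k+l+1$. By Lemma \ref{Kernels}, $y'$ dominates a sum $z_1+\dots+z_N$ with $u\leq mz_i$ for all $i$. Hence $u\leq x+y'\leq y$.

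By (O5) we can write $y=u+y_1$, and then $y_1+(k+1)u=\infty$. The same argument applies to $y_1$, and by induction $nu\leq y$ for all $n$.

(ii) By \eqref{Peel}, there are $x_1$, $y_1$ and $l$ with $u\leq mx_1$ and $x_1+y_1\leq y\leq y_1+lu$. Then $my_1+mlu=\infty$, so $my_1=\infty$ by (i). Repeating this step, we obtain a sequence $(x_n)_n$ with $\sum_nx_n\leq y$ and $u\leq mx_n$ for all $n$. By Lemma \ref{Uniform}, for every $n$ there is $N$ with $u\leq x_n+\dots+x_{n+N}$. Thus $\sum_nx_n=\infty$.
\end{proof}

\section{Applications to simple C*-algebras}\label{SecSimple}

We now pass to simple C*-algebras. We first describe an inductive limit construction and show that it turns (BC) into (QQ), which leads to the main theorem. The same construction over a different space gives the failure of cancellation at infinity. We end with the realization problem and an overview.

Let $X$ be a nonempty compactum, and let $L_1,L_2,\ldots$ be Hermitian line bundles over $X$. Choose a sequence $(\zeta_n)_n$ in $X$ all of whose tails are dense. Define
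$$E_1=X\times\C,\qquad E_{n+1}=E_n\oplus\big((E_n)_{\zeta_n}\otimes L_n\big),$$
so that $E_n$ has rank $2^{n-1}$. Let $A_n$ be the C*-algebra of continuous endomorphisms of $E_n$, and let
$$\varphi_n\colon A_n\to A_{n+1},\qquad\varphi_n(a)=a\oplus\big(a(\zeta_n)\otimes1_{L_n}\big).$$
We denote the inductive limit by $A(X,(L_n))$. It is a separable, unital AH-algebra.

\begin{lemma}\label{Simple}
The algebra $A(X,(L_n))$ is simple and has a unique tracial state. In particular, it is stably finite.
\end{lemma}

\begin{proof}
If $a\in A_n$ is nonzero, then $a(\zeta_l)\neq0$ for some $l\geq n$. The image of $a$ in $A_{l+1}$ then vanishes nowhere, and so is full. This gives simplicity. Tracial states on $A_n$ correspond to probability measures $\mu_n$ on $X$, and compatibility with $\varphi_n$ means that $\mu_n=\frac12(\mu_{n+1}+\delta_{\zeta_n})$. The only solution is $\mu_n=\sum_{l\geq n}2^{n-l-1}\delta_{\zeta_l}$.
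\end{proof}

Each $A_n$ is a full corner of $C(X)\otimes\K$, so we may identify $\Cu(A_n)$ with $\Cu(C(X))$. Write $e_n=\cl{L_n}$ and $u_n=\cl{1_{A_n}}$. Then
\begin{equation}\label{Maps}
u_n=u+\sum_{l<n}2^{l-1}e_l,\qquad\Phi_n(y)=y+\rk_{\zeta_n}(y)\,e_n.
\end{equation}

\begin{proposition}\label{SimpleQQ}
If $X$ has {\rm (BC)}, then the Cuntz semigroup of $A=A(X,(L_n))$ has property {\rm (QQ)}.
\end{proposition}

\begin{proof}
Let $y\in\Cu(A)$ satisfy $my=\infty$, and fix $k\in\N$. We show that $k\cl{1_A}\leq y$. Write $y=\sup_n\iota_n(y_n)$ as in (L1). By (L2), for each $M\in\N$ we have $Mu_n\leq my_n$ for all large $n$. This has two consequences. First, there are integers $M_n\geq0$ with $M_n\to\infty$ and $M_nu\leq my_n$. Second, there is $p$ such that $\rk_{\zeta_n}(y_n)\geq2k\cdot2^{n-1}$ for all $n\geq p$. For $n\geq p$, consider the compact elements
$$g_n=k2^{n-1}e_n,\qquad f_n=\sum_{l=p}^{n-1}g_l.$$
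By \eqref{Maps}, we have $ku_n=ku_p+f_n$ and $y_n+2g_n\leq y_{n+1}$.

We construct elements $c_n'\ll c_n$ of $\Cu(C(X))$, for $n\geq p$, such that $(c_n')_n$ is increasing and
\begin{equation}\label{Complements}
f_n+c_n=y_n,\qquad f_n\leq c_n',\qquad M_nu\leq2mc_n'.
\end{equation}
Since $f_p=0$, we can take $c_p=y_p$ and any $c_p'\ll c_p$ with $M_pu\leq2mc_p'$. Given $c_n'\ll c_n$, choose $c''$ with $c_n'\ll c''\ll c_n$. We have
$$f_{n+1}+(c_n+g_n)=y_n+2g_n\leq y_{n+1}\qquad\text{and}\qquad c''+g_n\ll c_n+g_n.$$
By (O5), there is $c_{n+1}\geq c''+g_n$ with $f_{n+1}+c_{n+1}=y_{n+1}$. Then
$$f_{n+1}\leq c_n'+g_n\ll c_{n+1}.$$
It follows that $y_{n+1}\leq2c_{n+1}$, and hence $M_{n+1}u\leq2mc_{n+1}$. Let $c_{n+1}'$ be a term of a rapidly increasing sequence with supremum $c_{n+1}$, taken late enough that $c_n'+g_n\leq c_{n+1}'$ and $M_{n+1}u\leq2mc_{n+1}'$. This completes the induction.

Put $c=\sup_nc_n'$. By \eqref{Complements} we have $2mc=\infty$, so $c=\infty$ by Proposition \ref{CommQQ}. As $ku_p$ is compact, $ku_p\leq c_n'$ for some $n$. Thus $ku_n=ku_p+f_n\leq c_n+f_n=y_n$, and so $k\cl{1_A}\leq y$.
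\end{proof}

\begin{theorem}\label{Main}
There is a simple, separable, unital AH-algebra $A$ with a unique tracial state $\tau$ such that:
\begin{enumerate}[\rm(i)]
\item $\Cu(A)$ has property {\rm (QQ)}. In particular, $A$ has the corona factorization property, and $\Cu(A)$ has cancellation of small elements at infinity.
\item There are projections $q_1,q_2,\ldots$ in $A\otimes\K$ with $\tau(q_j)=2$ and $\cl{1_A}<_s\cl{q_j}$ for all $j$, such that $1_A\not\precsim q_1\oplus\dots\oplus q_k$ for all $k$. In particular, $\Cu(A)$ does not have $\omega$-comparison.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ and $(L_n)_n$ be given by Theorem \ref{Space} for $d_n=4^n$, and let $A=A(X,(L_n))$. By Lemma \ref{Simple} and Proposition \ref{SimpleQQ}, $A$ is simple, has a unique tracial state, and satisfies (QQ). The rest of (i) follows from \cite[Theorem 5.9]{BP} and \cite[Theorem 5.11]{OPR}.

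Let $q_j$ be a projection in $A_j\otimes\K$ with class $2^je_j$. Its rank is twice that of $1_{A_j}$. Hence $\tau(q_j)=2$, and $\cl{1_A}<_s\cl{q_j}$ by \eqref{Ranks}. By \eqref{Maps},
$$\Phi_{n,j}(2^je_j)=2^je_j+\sum_{l=j}^{n-1}2^le_l\qquad(n\geq j).$$
If $1_A\precsim q_1\oplus\dots\oplus q_k$, then (L2) yields $n\geq k$ such that
$$u\leq u_n\leq\sum_{j=1}^k\Phi_{n,j}(2^je_j)\leq\sum_{l=1}^n(l+1)2^le_l\leq\sum_{l=1}^nd_le_l.$$
By \eqref{Sections}, this contradicts Theorem \ref{Space}.
\end{proof}

In terms of stability, the theorem shows that the CFP does not even imply asymptotic regularity in the sense of Ng (see \cite{Ng,Bosa}).

\begin{corollary}
For the algebra $A$ of Theorem \ref{Main}, there is a nonzero hereditary subalgebra $D\subseteq A\otimes\K$, with no unit and no nonzero bounded trace, such that $M_n(D)$ is not stable for any $n$.
\end{corollary}

\begin{proof}
Take the $q_j$ pairwise orthogonal, and let $D$ be the hereditary subalgebra generated by $b=\sum_j2^{-j}q_j$. The projections $q_1+\dots+q_k$ form a strictly increasing approximate unit, so $D$ is not unital. A bounded trace on $D$ is a multiple of the restriction of $\tau$, and so is zero. If $M_n(D)$ were stable, then $n\cl{b}$ would be properly infinite \cite[Proposition 3.7]{KR}. Property (QQ) would give $\sum_j\cl{q_j}=\cl{b}=\infty$, contradicting Theorem \ref{Main}(ii).
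\end{proof}

We turn to cancellation at infinity. The underlying commutative example is the nontrivial field of Hilbert spaces of Dixmier and Douady \cite{DD}, which we show can be made to survive in a simple limit.

\begin{theorem}\label{NoCancellation}
There are a simple, unital AH-algebra $A$ with a unique tracial state and a nonzero $c\in\Cu(A)$ such that $c+\cl{1_A}=\infty$ and $\cl{1_A}\nleq c$. Thus $A$ is stably finite, and $\Cu(A)$ does not have cancellation of small elements at infinity.
\end{theorem}

\begin{proof}
Define integers recursively by
$$k_n=n\Big(1+\sum_{l<n}2^{l-1}(s_l+1)\Big),\qquad s_n=k_n+\sum_{l<n}s_l.$$
Let $Z$ be the closed unit ball of $\ell^2$ with the weak topology, let $X=Z\times\prod_n\C P^{s_n}$, and let $L_n$ be the tautological line bundle of $\C P^{s_n}$. Put $A=A(X,(L_n))$. Since $e_l\leq(s_l+1)u$, we have $nu_n\leq k_nu$.

For $z\in Z$, let $z^{(k)}$ be the column of its first $k$ coordinates, and define $a_k\in M_k(C(X))_+$ by $a_k=1_k-z^{(k)}(z^{(k)})^*$. Then $a_k$ is a compression of $a_{k+1}$, and $ku\leq\cl{a_k}+u$. Put
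$$c_n=\cl{a_{k_n}}+\sum_{l<n}s_le_l.$$
The rank of $c_n$ is at most $s_n$ everywhere, so $\Phi_n(c_n)\leq c_{n+1}$. Let $c=\sup_n\iota_n(c_n)$, which is nonzero. From $nu_n\leq k_nu\leq c_n+u_n$ we get $c+\cl{1_A}=\infty$.

Suppose that $\cl{1_A}\leq c$. By (L2), $u\leq c_n$ for some $n$. Write $k=k_n$, $Y=\prod_{l<n}\C P^{s_l}$ and $T=\bigoplus_{l<n}L_l^{\oplus s_l}$, and let $D\subseteq Z$ be the unit ball of $\C^k$. Restricting to a copy of $D\times Y$ in $X$, we obtain from \eqref{Sections} a nowhere vanishing section of $\C^k\oplus T$ of the form $\sigma=(a_k\xi,\eta)$. For $z\in\partial D$, the vector $a_k\xi$ is orthogonal to $z$. Hence the linear homotopy from $\sigma$ to the section $\sigma_0=(z,0)$ has no zeros on $\partial D\times Y$.

It follows that $\sigma$ and $\sigma_0$ pull the Thom class of $\C^k\oplus T$ back to the same element of $H^*(D\times Y,\partial D\times Y;\mathbb Z)$. For $\sigma$ this element is zero. For $\sigma_0$ it is the cross product of a generator of $H^{2k}(D,\partial D;\mathbb Z)$ with the Euler class $\prod_{l<n}e(L_l)^{s_l}$ of $T$, which generates the top cohomology of $Y$. This is a contradiction.
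\end{proof}

By \cite[Theorem 2.6]{Bosa}, the stabilization of this algebra contains a properly infinite positive element whose hereditary subalgebra is not stable. This answers \cite[Question 2.7]{Bosa} as well.

Next we consider the two semigroups of \cite[Examples 4.15 and 4.16]{BP}. The first is $S=[0,1]\cup\{\infty\}$ with the usual order, where any sum exceeding $1$ is declared to be $\infty$. The second is $S'=\{(0,0)\}\cup\big((S\setminus\{0\})\times(0,\infty]\big)$, with componentwise order and addition. Both carry a map that is additive on small elements and does not agree there with any functional. The extension theorem for quasitraces of Blackadar and Handelman shows that this cannot happen for a C*-algebra.

\begin{proposition}\label{Local}
Let $A$ be a simple C*-algebra. Let $d\colon\Cu(A)\to[0,\infty]$ preserve zero, the order and suprema of increasing sequences, and suppose that $d(x+y)=d(x)+d(y)$ whenever $d(x)+d(y)\leq1$. If $x_0\neq0$ and $d(x_0)\leq1/4$, then there is a functional $\lambda$ on $\Cu(A)$ with $\lambda(x)=d(x)$ for all $x\leq x_0$.
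\end{proposition}

\begin{proof}
Let $B\subseteq A\otimes\K$ be the hereditary subalgebra generated by a representative of $x_0$. It is full, so $\Cu(B)\cong\Cu(A)$. For $a\in M_2(B)_+$ we have $d\cl{a}\leq d(2x_0)\leq1/2$. Hence $a\mapsto d\cl{a}$ is subadditive on $M_2(B)_+$, and additive on orthogonal elements. Define
$$\tau(a)=\int_0^\infty d\cl{(a-t)_+}\,\mathrm{d}t\qquad(a\in M_2(B)_+).$$
Then $\tau$ is bounded and $\tau(r^*r)=\tau(rr^*)$.

Let $C_0(Y)$ be a separable commutative subalgebra of $M_2(B)$. For an open set $U\subseteq Y$, put $\mu(U)=d\cl{f}$, where $f\in C_0(Y)_+$ is nonzero exactly on $U$. This set function is monotone, countably subadditive, and additive on disjoint sets. Therefore $E\mapsto\inf_{U\supseteq E}\mu(U)$ is a metric outer measure, and $\mu$ extends to a Borel measure. On $C_0(Y)_+$, the map $\tau$ is integration against $\mu$. Thus $\tau$ is additive on commuting elements, and $\lim_n\tau(a^{1/n})=d\cl{a}$.

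We have shown that $\tau|_B$ is a bounded $2$-quasitrace. Such a map extends to a quasitrace on every matrix algebra over $B$ \cite[Proposition II.4.1]{BH}, and it induces a functional $\lambda$ on $\Cu(B)$ with $\lambda\cl{a}=\lim_n\tau(a^{1/n})$ \cite[Section 4]{ERS}. So $\lambda$ and $d$ agree on the classes of elements of $B_+$. Every $x\leq x_0$ is the supremum of an increasing sequence of such classes.
\end{proof}

\begin{corollary}\label{NotRealized}
Neither $S$ nor $S'$ is the Cuntz semigroup of a C*-algebra.
\end{corollary}

\begin{proof}
Such an algebra would be simple, because $S$ and $S'$ are. For $S$, let $d$ be the inclusion into $[0,\infty]$, and put $x_0=1/4$ and $x_1=1/8$. For $S'$, let $d$ be the first coordinate, and put $x_0=(1/4,1)$ and $x_1=(1/8,1)$. In both cases Proposition \ref{Local} gives a functional with $\lambda(x_0)=1/4$ and $\lambda(x_1)=1/8$. This is impossible, since $9x_0=9x_1$.
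\end{proof}

Combining \cite[Theorem 5.10]{BP} with Theorems \ref{Main} and \ref{NoCancellation}, we arrive at the following overview.

\begin{theorem}
For Cuntz semigroups of simple C*-algebras,
$$\begin{array}{ccl}
\omega\text{-comparison}&\Longleftrightarrow&\beta\text{-comparison}\\[2pt]
\big\Downarrow&&\\[2pt]
{\rm (QQ)}&\Longleftrightarrow&\text{CFP and cancellation of small elements at }\infty.
\end{array}$$
The vertical implication cannot be reversed, and stable finiteness does not imply cancellation of small elements at infinity. Both failures occur among simple, unital AH-algebras with a unique tracial state.
\end{theorem}

By Proposition \ref{SimpleQQ}, our construction over a space with (BC) always yields (QQ), so it cannot separate (QQ) from the CFP. The following problems are left open.

\begin{question}\leavevmode
\begin{itemize}
\item Does the CFP imply {\rm (QQ)} for simple C*-algebras? In particular, is a simple C*-algebra with the CFP either stably finite or purely infinite?
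\item Does the CFP imply $\omega$-comparison for simple C*-algebras of stable rank one?
\end{itemize}
\end{question}

\end{document}
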